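\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt}

\newcommand{\op}{\mathrm{op}}
\newcommand{\MG}{\mathcal{M}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}

\title[Unique mutation cycles]{Unique mutation cycles of mutation-abundant quivers}
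\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected quiver with at least three vertices and a reddening
sequence has a unique simple cycle in its labeled mutation graph if and only if
it is mutation-abundant. Its cluster modular group is then infinite cyclic. We
also prove that a triangular extension is mutation-abundant exactly when its two
parts are and all weights between them are at least two. This determines which
connected quivers in the Ervin--Neville construction have a unique cycle, and it
contains the theorem of Li and Zhu on nucleus-extension quivers. If the two parts
are arbitrary and are joined by weights at least two, we show that the cluster
modular group is finite or virtually cyclic. Without a reddening sequence, a
mutation-abundant quiver can have arbitrarily many cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

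\emph{Quiver mutation} is the combinatorial rule underlying the cluster algebras
of Fomin and Zelevinsky \cite{FZ02}. The \emph{labeled mutation graph} of a quiver
records all quivers obtainable from it and the single mutations joining them.
Cycles in this graph, called \emph{mutation cycles}, give elements of the
\emph{cluster modular group} \cite{FG09}. A quiver is \emph{abundant} if any two
vertices are joined by at least two arrows, and \emph{mutation-abundant} if every
quiver in its mutation class is abundant.

Fomin and Neville \cite{FN25} found arbitrarily long mutation cycles in each rank
$n\ge4$. They conjectured that each of these is the only cycle in its mutation
graph, and settled the case $n=4$. Building on work of Cao and Li \cite{CL19},
Ervin and Neville \cite{EN26} showed that every triangular extension of two
quivers with reddening sequences lies on a mutation cycle, and they pointed out
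that such a cycle is often not unique. Li and Zhu \cite[Theorem~5.3]{LZ26} proved
the Fomin--Neville conjecture in all ranks. Their theorem covers the
\emph{nucleus-extension quivers}. These are triangular extensions in which one
part is abundant and acyclic, and the other is obtained from an abundant acyclic
quiver by alternating mutations at its first two vertices.

In this paper, we characterize uniqueness among all connected quivers with a
reddening sequence. For $n\ge3$, such a quiver has a unique simple cycle
\emph{if and only if} it is mutation-abundant, and its cluster modular group is
then infinite cyclic (Theorem~\ref{thm:main}). To apply this criterion, we prove
that a triangular extension of mutation-abundant quivers is mutation-abundant
whenever all connecting weights are at least two (Theorem~\ref{thm:closure}).
We obtain a necessary and sufficient condition for uniqueness in the
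Ervin--Neville construction (Corollary~\ref{cor:EN}). In particular, every quiver
with $n\ge2$ built from single vertices by mutations and such extensions, in any
order, has a unique cycle (Corollary~\ref{cor:iterated}). Nucleus-extension
quivers are a special case.

For triangular extensions with connecting weights at least two, we need no
hypothesis on the parts at all. The cluster modular group is virtually infinite
cyclic if both parts have reddening sequences, and finite otherwise
(Theorem~\ref{thm:group}). We also determine whether the mutation graph has no
cycle, one cycle, or several (Theorem~\ref{thm:trichotomy}). On the other hand,
the reddening hypothesis in Theorem~\ref{thm:main} cannot be dropped, even at the
cost of a weaker bound: the number of cycles of a mutation-abundant quiver is
unbounded (Theorem~\ref{thm:many}).

Theorem~\ref{thm:main} combines two known facts. Abundance rules out cycles in
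the exchange graph \cite[Section~9]{FN25}, and the Donaldson--Thomas
transformation is central in the cluster modular group \cite{GS18}. The main work
lies in the results on triangular extensions. For these we introduce
\emph{gates}, which are sets of vertices that behave like a single vertex at which
mutation does not decrease weights. We show that a nontrivial mutation sequence
inside a gate turns each of its two sides into a gate. This is modeled on the
propagation of forks due to Warkentin \cite{War14}, and on the $\mathcal R$-status
of Li and Zhu \cite{LZ26}, in which a cyclic subquiver is carried along as a unit.
Colorings by two frozen vertices, related to our double framing, appear in the
work of Burcroff and Neville \cite{BN26}, whose term ``mutation-abundant'' we use.

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results on $c$-vectors that
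we quote. Section~\ref{sec:gates} proves the estimates for double framings and
defines gates. Section~\ref{sec:mutation} follows gates along mutation sequences.
Section~\ref{sec:cycles} proves the uniqueness theorems, and
Section~\ref{sec:many} constructs mutation-abundant quivers with many cycles.

\section{Preliminaries}\label{sec:prelim}

Our conventions for quivers are those of \cite{FWZ21}. A quiver $Q$ has a finite
labeled vertex set $V(Q)$ and is encoded by its skew-symmetric integer matrix
$B(Q)=(b_{ij})$, where $b_{ij}>0$ means that there are $b_{ij}$ arrows $i\to j$.
We call $|b_{ij}|$ a \emph{weight}. We write $Q|_S$ for the full subquiver on $S$
and $Q^{\op}$ for the quiver with matrix $-B(Q)$. For a permutation $\sigma$, the
quiver $\sigma Q$ is defined by $b_{\sigma(i)\sigma(j)}(\sigma Q)=b_{ij}(Q)$. Put
$[x]_+=\max\{x,0\}$. The mutation $\mu_k$ negates row and column $k$, and replaces
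every other entry $b_{ij}$ by
\begin{equation}\label{eq:mutation}
 b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
\end{equation}
It preserves connectedness and the rank of $B(Q)$, and it commutes with
$Q\mapsto Q^{\op}$.

Mutation sequences are applied from left to right, and $\bw^{-1}$ is the reverse
of $\bw$. A sequence is \emph{reduced} if no two consecutive terms agree. It is a
sequence \emph{in} $S$ if all its terms lie in $S$; in that case
$\mu_{\bw}(Q)|_S=\mu_{\bw}(Q|_S)$.

\begin{definition}
The \emph{labeled mutation graph} $\MG(Q)$ has the labeled quivers $\mu_{\bw}(Q)$
as vertices, with an edge labeled $k$ between $P$ and $\mu_k(P)$. A \emph{simple
cycle} is a cycle in this graph of length at least two with no repeated vertex or
edge. We regard it as a subgraph.
\end{definition}

If $Q$ is connected and has at least two vertices, then $\MG(Q)$ has no loops.

\begin{definition}
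For disjoint $X,Y\subseteq V(Q)$, write $X\Rightarrow Y$ if $b_{xy}\ge2$ for all
$x\in X$ and $y\in Y$. We call $Q$ a \emph{triangular extension with parts}
$(T,H)$ if $V(Q)=T\sqcup H$, both sets are nonempty, and there is no arrow from
$H$ to $T$.
\end{definition}

Full subquivers of a mutation-abundant quiver are mutation-abundant. Quivers with
at most one vertex count as mutation-abundant.

Attach an indeterminate $x_i$ to each vertex, and let $\mu_k$ replace $x_k$ by the
variable $x_k'$ given by
\begin{equation}\label{eq:exchange}
 x_kx_k'=\prod_j x_j^{[b_{kj}]_+}+\prod_j x_j^{[-b_{kj}]_+}.
\end{equation}
A \emph{seed} is a pair consisting of a cluster and a quiver obtained in this way,
taken up to relabeling. The seeds are the vertices of the \emph{exchange graph}. A
mutation sequence is \emph{trivial} if it ends at the seed where it starts, and
\emph{taut} if it visits no seed twice. Every seed is reached by a taut sequence.

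The \emph{cluster modular group} $\Mod(Q)$ consists of the field automorphisms
that send each $x_i$ to the variable at $\sigma(i)$ after $\bw$, for some $\bw$ and
$\sigma$ with $\mu_{\bw}(Q)=\sigma Q$. It acts on the exchange graph with finite
stabilizers. The orbit of the initial seed is the set of seeds whose quiver is
isomorphic to $Q$.

The \emph{framing} of $Q$ adds a vertex $s^+$ and an arrow $s\to s^+$ for each
$s\in V(Q)$. After a mutation sequence $\bw$ in $V(Q)$, the \emph{$c$-vector} of
$j\in V(Q)$ is $c_j=(b_{js^+})_{s}$. We write $c_j(s)$ for its entries and
$\|c_j\|$ for the sum of their absolute values. The vertex $j$ is \emph{green} if
$c_j\ge0$ and \emph{red} if $c_j\le0$. The sequence $\bw$ is \emph{reddening} if
it makes every vertex red. We use the following known results.

\begin{lemma}\label{lem:known}
Let $\bw$ be a mutation sequence of a quiver $Q$.
\begin{enumerate}
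\item \textup{\cite{DWZ10,NZ12}} Every $c_j$ is nonzero, every vertex is green or
red, and $b_{ij}(\mu_{\bw}Q)=c_i^{\mathsf T}B(Q)\,c_j$.
\item \textup{\cite[Proposition~2.10]{BDP14}} If all vertices are green,
respectively red, then there is a permutation $\sigma$ such that each
$c_{\sigma(i)}$ is the $i$th unit vector, respectively its negative, and
$\mu_{\bw}(Q)=\sigma Q$. We call $\sigma$ the \emph{associated permutation}.
\item \textup{\cite[Section~5]{Nak21}} Two sequences produce the same $c$-vectors
up to a permutation if and only if they produce the same cluster up to that
permutation. This remains true if the clusters are computed with arbitrary frozen
vertices attached to $Q$. A cluster determines its seed.
\item \textup{\cite[Theorem~18]{Mul16}} If $\br$ is a reddening sequence of $Q$
with associated permutation $\sigma$, then $\bw^{-1}\br\,\sigma(\bw)$ is a
reddening sequence of $\mu_{\bw}(Q)$.
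\item \textup{\cite[Theorem~4.5 and Remark~4.6]{CL19}} If $Q$ is a triangular
extension with parts $(T,H)$, and $\br_T,\br_H$ are reddening sequences of
$Q|_T,Q|_H$, then $\br_T\br_H$ is a reddening sequence of $Q$.
\item \textup{\cite[Section~4]{CGY23}, \cite[Theorem~10]{CL20}} For every
$U\subseteq V(Q)$ there is a sequence $\mathbf u$ in $U$ such that all vertices of
$U$ are green after $\bw\mathbf u$.
\end{enumerate}
\end{lemma}

Part (vi) is the existence of Bongartz completions, combined with the
connectedness of the set of seeds that contain given cluster variables.

Put $\epsilon=1$ if $k$ is green and $\epsilon=-1$ if $k$ is red. Then mutation at
$k$ acts on $c$-vectors by
\begin{equation}\label{eq:cvector}
 c_k\mapsto-c_k,\qquad c_j\mapsto c_j+[\epsilon b_{jk}]_+\,c_k\quad(j\ne k).
\end{equation}
If $j$ is never mutated, then $c_j(j)$ remains $1$. Hence a reddening sequence
contains every vertex.

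By (ii) and (iii), a sequence in $S$ is trivial for $Q$ if and only if it is
trivial for $Q|_S$, and this happens if and only if it leaves no red vertex in the
framing of $Q|_S$. By \eqref{eq:exchange}, $Q$ and $Q^{\op}$ have the same trivial
sequences. All reddening sequences of $Q$ end at the same seed. With their
associated permutations they define one element $\tau\in\Mod(Q)$, the
\emph{Donaldson--Thomas transformation}.

The next lemma is essentially in \cite[Section~9]{FN25}. We include the short
proof.

\begin{lemma}\label{lem:tree}
If $Q$ is mutation-abundant, then no nonempty reduced sequence is trivial.
\end{lemma}

\begin{proof}
Set all initial variables equal to $1$. We claim that, along a reduced sequence,
all values stay at least $1$ and the newest variable is strictly the largest. The
first new variable equals $2$. If $x_l$ is the newest variable and $k\ne l$, then
$|b_{kl}|\ge2$ and \eqref{eq:exchange} give $x_k'>x_l^2/x_k>x_l$. This proves the
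claim, so the initial cluster never recurs.
\end{proof}

\section{Double framings and gates}\label{sec:gates}

We first study how mutations inside a subquiver affect vertices attached to it
from either side, and then define gates.

\subsection{Double framings}

Let $P$ be a quiver on a vertex set $S$. Its \emph{double framing} $\overline P$
adds vertices $s^-,s^+$ and arrows $s^-\to s\to s^+$ for each $s\in S$. Let
$S^{\pm}=\{s^\pm:s\in S\}$. We apply \eqref{eq:mutation} to all pairs of vertices,
including pairs of added vertices. Fix a sequence $\bw$ in $S$, and read off from
$\mu_{\bw}(\overline P)$ the vectors
\[
 c_j=(b_{js^+})_{s\in S},\qquad
 \check c_j=(b_{s^-j})_{s\in S},\qquad
 m_s=(b_{s^-u^+})_{u\in S}.
\]
The $c_j$ are the $c$-vectors of $P$, and the $\check c_j$ are those of $P^{\op}$.
The words green and red will refer to the $c_j$.

\begin{lemma}\label{lem:rank-two}
If $g$ is green and $r$ is red, then $b_{rg}(\mu_{\bw}P)\le\|c_g\|\,\|c_r\|$.
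\end{lemma}

\begin{proof}
We may assume that $b:=b_{rg}(\mu_{\bw}P)\ge2$. Call the pair $\{g,r\}$
\emph{mixed} if its vertices have different colors and the arrows between them
point from the red vertex to the green one.

Suppose that the pair is mixed and that we mutate one of its vertices. Let $p$ be
the norm of the $c$-vector of this vertex, and let $q$ be the norm for the other
vertex. The mutated vertex changes color and the $b$ arrows reverse. By
\eqref{eq:cvector} and Lemma~\ref{lem:known}(i), there are two possibilities.
Either $bp>q$, the other vertex changes color and acquires norm $bp-q$, and the
pair is mixed again; or $q>bp$.

By Lemma~\ref{lem:known}(vi), some alternating sequence in $\{g,r\}$ makes both
vertices green, so the second possibility eventually occurs. The successive norms
up to its first occurrence are positive integers $p_0,\dots,p_l$, with $l\ge1$,
such that
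\[
 \{p_0,p_1\}=\{\|c_g\|,\|c_r\|\},\qquad
 p_{i-1}+p_{i+1}=bp_i\quad(0<i<l),\qquad p_{l-1}>bp_l .
\]
Since $b\ge2$, downward induction gives $p_0\ge p_1\ge\dots\ge p_l$. Hence
$p_0p_1\ge p_{l-1}>b$.
\end{proof}

\begin{lemma}\label{lem:m}
For every $s\in S$, we have $m_s\ge0$, and $\|m_s\|\ge[-\check c_r(s)]_+$ for every
red vertex $r$. If $\bw$ is nontrivial, then $m_s\ne0$ for some $s$.
\end{lemma}

\begin{proof}
Regard $P_s=\overline P|_{S\cup\{s^-\}}$ as a quiver in its own right, and frame
it. After $\bw$, the $c$-vector of $s^-$ has entry $1$ at $s^-$ and restricts to
$m_s$ on $S$. The vertex $s^-$ is therefore green, so $m_s\ge0$. It is still green
after a further mutation at a red vertex $r\in S$. By \eqref{eq:cvector}, this says
that
\[
 m_s+[-\check c_r(s)]_+\,c_r\ge0 .
\]
Since $c_r\le0$ and $c_r\ne0$, the stated bound follows.

If $\bw$ is nontrivial, choose a red vertex $r$ and an $s$ with $c_r(s)<0$. Suppose
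that $m_s=0$. The formula in Lemma~\ref{lem:known}(i), applied to $P_s$, then gives
$\check c_r(s)=b_{s^-r}=c_r(s)<0$. This contradicts the bound just proved.
\end{proof}

The first formula of the next lemma is due to Cao and Li \cite{CL19}.

\begin{lemma}\label{lem:transfer}
Let $V(Q)=A\sqcup S\sqcup Z$, where $b_{as}\ge0$ and $b_{sz}\ge0$ for all $a\in A$,
$s\in S$, and $z\in Z$. Put $P=Q|_S$, and let $(b'_{ij})$ be the matrix of
$\mu_{\bw}(Q)$. Then $\bw$ changes neither $Q|_A$ nor $Q|_Z$, and for $j\in S$,
\begin{gather*}
 b'_{jz}=\sum_{u\in S}c_j(u)\,b_{uz},\qquad
 b'_{aj}=\sum_{s\in S}b_{as}\,\check c_j(s),\\
 b'_{az}=b_{az}+\sum_{s,u\in S}b_{as}\,m_s(u)\,b_{uz}.
\end{gather*}
\end{lemma}

\begin{proof}
We use induction on the length of $\bw$. Suppose that the formulas hold, and
mutate at a vertex $k\in S$ of sign $\epsilon$. Then $\epsilon b'_{kz}\ge0$ for all
$z\in Z$, so $Q|_Z$ is unchanged. For $i\ne k,z$, the mutation adds
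$[\epsilon b'_{ik}]_+b'_{kz}$ to $b'_{iz}$. For $i\in S$ this agrees with
\eqref{eq:cvector}, which proves the first formula. Global reversal gives the
second formula and the assertion on $Q|_A$.

The entries of $\check c_k$ have a common sign, so
$[\epsilon b'_{ak}]_+=\sum_s b_{as}[\epsilon\check c_k(s)]_+$. In the double
framing, the mutation adds $[\epsilon\check c_k(s)]_+c_k$ to $m_s$. This proves the
third formula.
\end{proof}

\begin{lemma}\label{lem:flow}
There are integers $\delta_i\ge0$, indexed by the vertices of
$\mu_{\bw}(\overline P)$ and equal to $1$ on $S^-\cup S^+$, such that
$\sum_j b_{ij}\delta_j=0$ for every vertex $i$. If no arrow of
$\mu_{\bw}(\overline P)$ enters a vertex set $X$ from outside, then every arrow
leaving $X$ has an endpoint $i$ with $\delta_i=0$.
\end{lemma}

\begin{proof}
Give the initial variables of $\overline P$ degree $0$ on $S$ and degree $1$ on
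$S^-\cup S^+$. The vector $\delta$ of degrees lies in the kernel of
$B(\overline P)$.

Whenever this kernel condition holds, both monomials in \eqref{eq:exchange} have
the same degree $D$. The new variable is thus homogeneous of degree $D-\delta_k$.
The condition persists after the mutation. This is clear for row $k$. In a row
$i\ne k$, the new terms with $j\ne k$ sum to $b_{ik}(D-\delta_k)$ by
\eqref{eq:mutation}, and the new term with $j=k$ is $-b_{ik}(D-\delta_k)$.

Every cluster variable is a Laurent polynomial in the initial variables in which
the frozen variables have nonnegative exponents \cite[Theorem~3.3.6]{FWZ21}. Hence
all degrees are nonnegative. Finally, skew-symmetry and the kernel condition give
$\sum_{i\in X,\,j\notin X}\delta_ib_{ij}\delta_j=0$. If no arrow enters $X$, all
terms of this sum are nonnegative, so all of them vanish.
\end{proof}

\subsection{Gates}

\begin{definition}\label{def:gate}
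A nonempty set $S\subseteq V(Q)$ is a \emph{gate} of $Q$ with \emph{sides} $(A,Z)$
if $V(Q)=A\sqcup S\sqcup Z$, $A\Rightarrow S\Rightarrow Z$, and
\begin{equation}\label{eq:gate}
 2b_{za}\le b_{as}\,b_{uz}\qquad\text{for all }a\in A,\ z\in Z,\ s,u\in S .
\end{equation}
The gate is \emph{two-sided} if $A$ and $Z$ are both nonempty.
\end{definition}

Nothing is assumed about $Q|_A$, $Q|_S$, or $Q|_Z$. Global reversal preserves gates
and interchanges their sides.

\begin{example}\label{ex:gates}
If $V(Q)=T\sqcup H$ and $T\Rightarrow H$, with both sets nonempty, then $T$ is a
gate with sides $(\varnothing,H)$, and $H$ is a gate with sides $(T,\varnothing)$.
In an abundant quiver, a singleton $\{k\}$ is a gate exactly when $\mu_k$ decreases
no weight.
\end{example}

\section{Mutation properties}\label{sec:mutation}

We show that gates reappear under mutation, and deduce that triangular extensions
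with large connecting weights preserve mutation-abundance.

\begin{theorem}\label{thm:propagation}
Let $S$ be a gate of $Q$ with sides $(A,Z)$, and let $\bw$ be a nontrivial sequence
in $S$. Let $G$ and $R$ be the sets of green and red vertices of $Q|_S$ after
$\bw$, and let $\check G$ and $\check R$ be the corresponding sets for
$(Q|_S)^{\op}$. Then $R$ and $\check R$ are nonempty, and the following hold in
$\mu_{\bw}(Q)$.
\begin{enumerate}
\item If $Z\ne\varnothing$, then $Z$ is a gate with sides $(A\cup G,R)$.
\item If $A\ne\varnothing$, then $A$ is a gate with sides
$(\check R,\check G\cup Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sets $R$ and $\check R$ are nonempty because $\bw$ is nontrivial. By global
reversal it suffices to prove (i). We use the notation of
Lemma~\ref{lem:transfer}. For $g\in G$, $r\in R$, and $z\in Z$, its first formula
gives
\begin{equation}\label{eq:colors}
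 b'_{gz}\ge2\|c_g\|\ge2,\qquad b'_{zr}\ge2\|c_r\|\ge2 .
\end{equation}
Thus $G\Rightarrow Z\Rightarrow R$.

For $a\in A$ and $z\in Z$, put $\Sigma=\sum_{s,u}b_{as}m_s(u)b_{uz}$. By
Lemma~\ref{lem:m}, all terms are nonnegative and some $m_s(u)$ is positive. For
this choice of $s$ and $u$, the definition of a gate gives
$\Sigma\ge b_{as}b_{uz}\ge\max\{4,2b_{za}\}$. Hence
\[
 b'_{az}=\Sigma-b_{za}\ge\Sigma/2\ge2,
\]
and so $A\Rightarrow Z$. It remains to verify that
\[
 2b'_{ri}\le b'_{iz}\,b'_{z'r}\qquad(i\in A\cup G,\ r\in R,\ z,z'\in Z).
\]

\emph{Case 1:} $i\in G$. The inequality follows from Lemma~\ref{lem:rank-two} and
\eqref{eq:colors}.

\emph{Case 2:} $i=a\in A$. Since $b_{uz}\ge2$ for all $u\in S$,
Lemmas~\ref{lem:m} and~\ref{lem:transfer} give
\[
 b'_{az}\ge\Sigma/2\ge\sum_s b_{as}\|m_s\|
 \ge-\sum_s b_{as}\check c_r(s)=b'_{ra}.
\]
As $b'_{az}>0$ and $b'_{z'r}\ge2$, the inequality follows.
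\end{proof}

Recall that a quiver is \emph{strongly connected} if an arrow enters every nonempty
proper vertex set from outside. A triangular extension is never strongly connected.

\begin{proposition}\label{prop:strong}
If the gate $S$ in Theorem~\ref{thm:propagation} is two-sided, then $\mu_{\bw}(Q)$
is strongly connected.
\end{proposition}

\begin{proof}
Suppose that $V(Q)=X\sqcup Y$, with both sets nonempty, and that $\mu_{\bw}(Q)$ has
no arrow from $Y$ to $X$. Put $P=Q|_S$, and take $\delta$ from
Lemma~\ref{lem:flow}. By Lemma~\ref{lem:transfer}, the arrows between $j\in S$ and
$S^+$ in $\mu_{\bw}(\overline P)$ have the same direction as those between $j$ and
any vertex of $Z$ in $\mu_{\bw}(Q)$. The same is true for $S^-$ and $A$.

\emph{Case 1:} $X\subseteq S$. Then no arrow of $\mu_{\bw}(\overline P)$ enters
$X$. Each $j\in X$ has $c_j\ne0$, so it has an arrow to $S^+$.
Lemma~\ref{lem:flow} gives $\delta_j=0$ for all $j\in X$. The kernel condition at
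$j\in X$ now reads $\sum_{i\notin X}b_{ji}\delta_i=0$. This is impossible, since
all terms are nonnegative and one is positive.

\emph{Case 2:} $Y\subseteq S$. This is Case~1 for $Q^{\op}$.

\emph{Case 3:} both $X$ and $Y$ meet $A\cup Z$. Since $A\Rightarrow Z$ in
$\mu_{\bw}(Q)$, the set $X$ meets $A$ and the set $Y$ meets $Z$. Hence every
$j\in S$ with an arrow to $S^-$ lies in $X$, and every $j\in S$ with an arrow from
$S^+$ lies in $Y$. By Lemma~\ref{lem:m}, there is no arrow from $S^+$ to $S^-$.
Thus no arrow enters $(X\cap S)\cup S^-$. By the same lemma, there is an arrow from
$S^-$ to $S^+$. It leaves this set and has $\delta=1$ at both endpoints, contrary
to Lemma~\ref{lem:flow}.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $S_1$ be a gate of $Q_0$, and let $\bv$ be a nonempty taut sequence whose first
term lies in $S_1$. Then $\bv=\bw_1\cdots\bw_m$, where, with
$Q_i=\mu_{\bw_i}(Q_{i-1})$, each $\bw_i$ is a nontrivial sequence in a gate $S_i$
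of $Q_{i-1}$, and $S_{i+1}$ is a side of $S_i$. If some $S_i$ is two-sided, then
$Q_m$ is strongly connected.
\end{corollary}

\begin{proof}
Let $\bw_1$ be the longest initial segment of $\bv$ in $S_1$. It is nontrivial
because $\bv$ is taut. The next term, if there is one, lies in a side of $S_1$. By
Theorem~\ref{thm:propagation}, this side is a gate of $Q_1$, and we repeat the
argument. The same theorem shows that $S_{i+1}$ is two-sided whenever $S_i$ is, so
the last assertion follows from Proposition~\ref{prop:strong}.
\end{proof}

\begin{theorem}\label{thm:closure}
Let $Q$ be a quiver.
\begin{enumerate}
\item Let $S$ be a gate of $Q$ with sides $(A,Z)$, and suppose that $Q|_A$, $Q|_S$,
and $Q|_Z$ are mutation-abundant. Then $\mu_{\bv}(Q)$ is abundant for every
nonempty taut sequence $\bv$ whose first term lies in $S$.
\item If $Q$ is a triangular extension with parts $(T,H)$, then $Q$ is
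mutation-abundant if and only if $T\Rightarrow H$ and both $Q|_T$ and $Q|_H$ are
mutation-abundant.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both statements by induction on the number of vertices. For one vertex
there is nothing to prove.

(i) Factor $\bv$ as in Corollary~\ref{cor:factor}, and put $Q'=\mu_{\bw_1}(Q)$. The
quivers $Q'|_A=Q|_A$, $Q'|_Z=Q|_Z$, and $Q'|_S$ are abundant. By
Theorem~\ref{thm:propagation}, all weights between different sets among $A,S,Z$ are
at least $2$. Thus $Q'$ is abundant.

If $m>1$, it suffices to show that the gate $S_2$ of $Q'$ again satisfies the
hypothesis of (i), since the argument can then be repeated. By global reversal, we
may assume that $S_2=Z$, with sides $(A\cup G,R)$. The quivers $Q'|_Z$ and $Q'|_R$
are mutation-abundant. Since $Z\ne\varnothing$, the quiver $Q|_{A\cup S}$ has fewer
vertices than $Q$. It is mutation-abundant, by assumption if $A=\varnothing$ and by
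the inductive case of (ii) otherwise. Hence the full subquiver $Q'|_{A\cup G}$ of
$\mu_{\bw_1}(Q|_{A\cup S})$ is mutation-abundant, as required.

(ii) The conditions are clearly necessary. Suppose that they hold. Then $Q$ is
abundant, and $T$ and $H$ are gates satisfying the hypothesis of (i). Every quiver
in the mutation class is isomorphic to $\mu_{\bv}(Q)$ for a taut sequence $\bv$, so
it is abundant.
\end{proof}

In particular, induction recovers the known fact that abundant acyclic quivers are
mutation-abundant \cite{War14}.

\section{Mutation-abundant quivers and their unique cycles}\label{sec:cycles}

\subsection{Quivers with a reddening sequence}

Let $Q$ be a connected quiver with $n\ge2$ vertices. Let $\TT$ be the $n$-regular
tree whose edges at each vertex are labeled by $V(Q)$, with root $t_0$. The vertex
$t$ reached from $t_0$ along $\bw$ carries the quiver $Q_t=\mu_{\bw}(Q)$.

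A \emph{symmetry} is an automorphism $\gamma$ of $\TT$ that changes the edge labels
by a permutation $\rho$ and satisfies $Q_{\gamma t}=\rho Q_t$ for all $t$. Each
pair $(t,\rho)$ with $Q_t=\rho Q$ determines exactly one symmetry with
$\gamma t_0=t$. The symmetries with $\rho=\mathrm{id}$ form a subgroup of finite
index. This subgroup acts freely on $\TT$ with quotient $\MG(Q)$, so it is the
fundamental group $\pi_1(\MG(Q))$. If $Q$ is mutation-abundant, then
Lemma~\ref{lem:tree} identifies $\TT$ with the exchange graph and the group of
symmetries with $\Mod(Q)$.

\begin{proposition}\label{prop:axis}
Let $Q$ be a mutation-abundant quiver with $n\ge2$ vertices and a reddening
sequence. Then $\Mod(Q)\cong\ZZ$, and $\MG(Q)$ has a unique simple cycle.
\end{proposition}

\begin{proof}
View $\tau$ as a symmetry. By Lemma~\ref{lem:known}(iv), for every $t$ the path
from $t$ to $\tau t$ spells a reddening sequence of $Q_t$. It is the only reduced
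one, because all reddening sequences of $Q_t$ end at the same seed. Every symmetry
carries reddening sequences to reddening sequences, so it commutes with $\tau$.

A reddening sequence contains every vertex. Hence $\tau$ moves each vertex of $\TT$
by distance at least $n\ge2$. It therefore acts as a nontrivial translation along a
unique line $L\subseteq\TT$ \cite[Section~I.6.4]{Ser80}, and every label occurs on
$L$.

Since symmetries commute with $\tau$, they preserve $L$ and its direction. We
obtain a homomorphism from $\Mod(Q)$ to the group $\ZZ$ of translations of $L$, and
it is nonzero on $\tau$. A symmetry in its kernel fixes $L$ pointwise. It then
fixes every label, so it is the identity. Thus $\Mod(Q)\cong\ZZ$. Its finite-index
subgroup $\pi_1(\MG(Q))$ is also infinite cyclic, so $\MG(Q)$ has exactly one
simple cycle, namely the image of $L$.
\end{proof}

\begin{lemma}\label{lem:light}
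Let $Q$ be connected, and suppose that $\MG(Q)$ has at most one simple cycle. Let
$i\ne j$ satisfy $|b_{ij}(Q)|\le1$. If $\bv$ is reduced and $\mu_{\bv}(Q)$ is not
abundant, then $\bv$ is a sequence in $\{i,j\}$.
\end{lemma}

\begin{proof}
By the periodicity in types $A_1\times A_1$ and $A_2$, the alternating sequence
$(i,j,\dots,i,j)$ of length $20$ fixes $Q$. It gives a closed walk in $\MG(Q)$ that
does not backtrack, even cyclically. Hence $\MG(Q)$ consists of one simple cycle
$\Gamma$ with trees attached, and this walk runs around $\Gamma$. Thus $Q$ lies on
$\Gamma$, and $\Gamma$ uses only the labels $i$ and $j$.

The same argument shows that $\mu_{\bv}(Q)$ lies on $\Gamma$. A walk without
backtracking cannot leave $\Gamma$ and return to it, so the walk $\bv$ stays on
$\Gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ be a connected quiver with at least three vertices and a reddening
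sequence. If $Q$ is mutation-abundant, then $\MG(Q)$ has a unique simple cycle and
$\Mod(Q)\cong\ZZ$. Otherwise, $\MG(Q)$ has at least two simple cycles.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:axis}. For the second,
Lemma~\ref{lem:known}(iv) allows us to assume that $|b_{ij}(Q)|\le1$ for some
$i\ne j$. Let $\br$ be a reduced reddening sequence. Then $\mu_{\br}(Q)$ is
isomorphic to $Q$, so it is not abundant. Since $\br$ contains every vertex, it is
not a sequence in $\{i,j\}$. Now apply Lemma~\ref{lem:light}.
\end{proof}

\subsection{Triangular extensions}

\begin{corollary}\label{cor:EN}
Let $Q$ be a connected triangular extension with parts $(T,H)$ and at least three
vertices. Suppose that $Q|_T$ and $Q|_H$ have reddening sequences. Then $\MG(Q)$
has a unique simple cycle if and only if $T\Rightarrow H$ and both $Q|_T$ and
$Q|_H$ are mutation-abundant.
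\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:known}(v) with Theorems~\ref{thm:closure}(ii)
and~\ref{thm:main}.
\end{proof}

Let $\mathcal A$ be the smallest class of quivers that contains the one-vertex
quivers, is closed under mutation, and contains every triangular extension with
$T\Rightarrow H$ and $Q|_T,Q|_H\in\mathcal A$.

\begin{corollary}\label{cor:iterated}
If $Q\in\mathcal A$ has at least two vertices, then $\MG(Q)$ has a unique simple
cycle and $\Mod(Q)\cong\ZZ$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:closure}(ii) and Lemma~\ref{lem:known}(iv),(v), every quiver in
$\mathcal A$ is mutation-abundant and has a reddening sequence. Apply
Proposition~\ref{prop:axis}.
\end{proof}

Abundant acyclic quivers belong to $\mathcal A$. A nucleus-extension quiver
\cite[Definition~5.2]{LZ26} has $T\Rightarrow H$, where $Q|_H$ is abundant and
acyclic and $Q|_T$ is mutation-equivalent to an abundant acyclic quiver. It
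therefore lies in $\mathcal A$. Thus Corollary~\ref{cor:iterated} contains
\cite[Theorem~5.3]{LZ26}, and with it the conjecture of \cite{FN25}.

We now remove all assumptions on the two parts.

\begin{theorem}\label{thm:group}
Let $Q$ be a triangular extension with parts $(T,H)$ such that $T\Rightarrow H$. If
both $Q|_T$ and $Q|_H$ have reddening sequences, then $\tau$ has infinite order and
generates a subgroup of finite index in $\Mod(Q)$. Otherwise, $\Mod(Q)$ is finite.
\end{theorem}

\begin{proof}
Consider a seed whose vertex set is divided into nonempty parts $X\Rightarrow Y$.
If the subquiver on $X$ has a reddening sequence, applying it gives the
\emph{successor} of the seed. By Lemmas~\ref{lem:known} and~\ref{lem:transfer}, the
successor is independent of the sequence chosen, it has $Y\Rightarrow X$, and its
two parts are isomorphic to the previous ones. Likewise, a reddening sequence of
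the opposite of the subquiver on $Y$ gives the \emph{predecessor}.

These two operations are mutually inverse. Indeed, if $\br$ is a reddening sequence
of $P$, then $\br^{-1}$ is one of $\mu_{\br}(P)^{\op}$ by
Lemma~\ref{lem:known}(ii). In particular, $P$ has a reddening sequence if and only
if $P^{\op}$ does.

Starting from the initial seed $\Sigma_0$, form successors and predecessors
$\Sigma_j$, $j\in J$, for as long as possible. Then $J=\ZZ$ if both parts have
reddening sequences, and $|J|\le2$ otherwise. A \emph{face} of $\Sigma_j$ is the
set of seeds obtained from it by mutating within one fixed part.

\emph{Step 1: every seed with quiver isomorphic to $Q$ lies in a face of some
$\Sigma_j$.} Reach such a seed, other than $\Sigma_0$, by a taut sequence
$\bw_1\cdots\bw_m$, factored as in Corollary~\ref{cor:factor}. Since $Q$ is not
strongly connected, none of the gates $S_i$ is two-sided.

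Suppose that $S_1=T$. If $m>1$, then $S_2=H$ has sides $(G,R)$ with
$R\ne\varnothing$. Hence $G=\varnothing$, so $\bw_1$ is a reddening sequence of
$Q|_T$ and ends at $\Sigma_1$. Repeating this argument, we find that
$\bw_1\cdots\bw_{m-1}$ ends at $\Sigma_{m-1}$ and that $S_m$ is one of its parts.
If $S_1=H$, global reversal gives the same conclusion with $\Sigma_{1-m}$.

\emph{Step 2: each face contains finitely many seeds with quiver isomorphic to
$Q$.} By Lemma~\ref{lem:transfer}, the largest weight of $Q$ bounds the $c$-vectors
of the mutated part (or of its opposite) in any such seed. These vectors determine
the seed by Lemma~\ref{lem:known}(iii).

If $J$ is finite, these two steps show that the orbit of $\Sigma_0$ is finite, and
hence so is $\Mod(Q)$. Assume from now on that $J=\ZZ$. By
Lemma~\ref{lem:known}(v), $\tau\Sigma_0=\Sigma_2$. The map $\tau$ respects the
parts, because a quiver has at most one partition $X\Rightarrow Y$ with given
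$|X|$. Hence $\tau\Sigma_j=\Sigma_{j+2}$ for all $j$. By Steps 1 and~2, the orbit
of $\Sigma_0$ is a finite union of $\langle\tau\rangle$-orbits, so
$\langle\tau\rangle$ has finite index.

\emph{Step 3: $\tau$ has infinite order.} Add a sink $f$ with
$V(Q)\Rightarrow\{f\}$, and apply the sequences leading from $\Sigma_0$ through
$\Sigma_1,\Sigma_2,\ldots$ to the enlarged quiver. By Lemma~\ref{lem:transfer}, at
$\Sigma_1$ we have $H\Rightarrow\{f\}\Rightarrow T$ and $H\Rightarrow T$. At
$\Sigma_2$ we have $\{f\}\Rightarrow T\Rightarrow H$ and $\{f\}\Rightarrow H$. So at
$\Sigma_2$ the set $T$ is a gate with sides $(\{f\},H)$.

Suppose that one part $X$ is a gate with sides $(\{f\},Y)$ at $\Sigma_j$.
Theorem~\ref{thm:propagation}(i), with $G=\varnothing$, shows that $Y$ is a gate
with sides $(\{f\},X)$ at $\Sigma_{j+1}$. Thus $f$ is not a sink at any $\Sigma_j$
with $j\ge2$. If $\tau^l=1$ for some $l\ge1$, then the sequence from $\Sigma_0$ to
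$\Sigma_{2l}$ is trivial for $Q$, and hence also for the enlarged quiver. Then $f$
is a sink at $\Sigma_{2l}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:trichotomy}
Let $Q$ be a triangular extension with parts $(T,H)$ such that $T\Rightarrow H$.
\begin{enumerate}
\item If $Q|_T$ and $Q|_H$ are mutation-abundant and both have reddening sequences,
then $\MG(Q)$ has a unique simple cycle.
\item If they are mutation-abundant and at least one has no reddening sequence,
then $\MG(Q)$ is a tree.
\item If at least one of them is not mutation-abundant, then $\MG(Q)$ has at least
two simple cycles.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii), $Q$ is mutation-abundant by Theorem~\ref{thm:closure}(ii). Part
(i) follows from Lemma~\ref{lem:known}(v) and Proposition~\ref{prop:axis}. In (ii),
the free group $\pi_1(\MG(Q))$ embeds in $\Mod(Q)$, which is finite by
Theorem~\ref{thm:group}. Hence it is trivial.

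For (iii), we may assume by global reversal that $Q|_T$ is not mutation-abundant.
Mutate in $T$ until $|b_{ij}|\le1$ for some distinct $i,j\in T$. By
Lemma~\ref{lem:known}(vi), further mutations in $\{i,j\}$ make both vertices green
for the framing of $Q|_T$, and they do not change $|b_{ij}|$. In the resulting
quiver, $\{i,j\}\Rightarrow H$ by Lemma~\ref{lem:transfer}. Mutation at any
$h\in H$ therefore preserves $b_{ij}$. Now apply Lemma~\ref{lem:light} with
$\bv=(h)$.
\end{proof}

\begin{remark}
We do not know whether every mutation-abundant quiver with a reddening sequence
belongs to $\mathcal A$. Theorem~\ref{thm:main} does not depend on the answer, but
a positive answer would turn its criterion into an explicit list.
\end{remark}

\section{Mutation-abundant quivers with many cycles}\label{sec:many}

The Markov quiver is mutation-abundant, and its labeled mutation graph consists of
three parallel edges. We show that, in the absence of a reddening sequence, there
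is no bound at all on the number of cycles.

\begin{theorem}\label{thm:many}
For every $r\ge2$ there is a mutation-abundant quiver with $4r$ vertices whose
labeled mutation graph contains $r$ edge-disjoint simple cycles. Its cluster
modular group contains a free group of rank $r$.
\end{theorem}

The building block is a periodic quiver of the kind studied by Fordy and Marsh
\cite{FM11}. For $x,y>0$, define $U(x,y)$ on $\{1,2,3,4\}$ by
\[
 b_{12}=b_{34}=x,\qquad b_{14}=y,\qquad b_{31}=b_{42}=10,\qquad b_{23}=y+10x .
\]
A \emph{step} consists of mutating at $1$ and then renaming $2,3,4,1$ as $1,2,3,4$.
It turns $U(x,y)$ into $U(y,x)$. Four steps perform the sequence $(1,2,3,4)$ and
restore the original names.

Put $\xi=(-1,3,-3,1)$. Form $P_0$ from $U(2,4)$ by adding vertices $u^+,u^-$ with
$b_{u^\pm i}=\pm\xi_i$ and $b_{u^+u^-}=0$. Let $P_p$ be the result of $p$ steps.
Write $\xi^\pm=(b_{u^\pm i})_i$ and $\omega=b_{u^+u^-}$ for its entries. Direct
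computation gives
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
 p&(x,y)&\xi^+&\xi^-&\omega\\ \hline
 0&(2,4)&(-1,3,-3,1)&(1,-3,3,-1)&0\\
 1&(4,2)&(3,-13,1,1)&(-1,3,3,-1)&-1\\
 2&(2,4)&(-1,1,7,-3)&(3,-7,-1,1)&2\\
 3&(4,2)&(1,-3,-3,1)&(-1,-1,13,-3)&-1\\
 4&(2,4)&(1,-3,3,-1)&(-1,3,-3,1)&0
\end{array}
\end{equation}

Following \cite{FN25}, a \emph{vortex} consists of an oriented triangle and a fourth
vertex, the \emph{apex}, that has arrows to all three vertices of the triangle or
from all three.

\begin{lemma}\label{lem:block}
Let $0\le p\le3$. The quiver $P_p$ contains no vortex, and $2b_{za}<b_{ak}b_{kz}$
for every path $a\to k\to z$ in $P_p$ with $k\in\{2,3\}$.
\end{lemma}

\begin{proof}
The matrix $B(P_0)$ is the Gram matrix of the form $2\det$ on the plane vectors
\[
 (1,0),\quad(0,1),\quad(-12,-5),\quad(5,2),\quad\pm(3/2,1/2).
\]
Hence every $B(P_p)$ has rank $2$. The three terms in the Pfaffian of a vortex have
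the same sign, so a vortex has rank $4$ and cannot occur.

If $a,z\in\{1,2,3,4\}$, the inequality holds because the path uses the weight
$b_{23}\ge24$, while $b_{za}\le10$. If exactly one of $a,z$ is $u^\pm$, it amounts
to the following conditions on $\eta=\xi^\pm$:
\begin{align*}
 \eta_2>0&:\ -2\eta_3<b_{23}\eta_2, &
 \eta_2<0&:\ 2\eta_1<x|\eta_2|,\ \ 2\eta_4<10|\eta_2|,\\
 \eta_3<0&:\ 2\eta_2<b_{23}|\eta_3|, &
 \eta_3>0&:\ -2\eta_1<10\eta_3,\ \ -2\eta_4<x\eta_3 .
\end{align*}
If $\{a,z\}=\{u^+,u^-\}$, it follows from $2|\omega|<|\xi^+_k\xi^-_k|$. All these
conditions hold in each row of \eqref{eq:table}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $L=100$. For $\varepsilon\in\{\pm1\}^r$, let $Q_\varepsilon$ consist of copies
$U_1,\dots,U_r$ of $U(2,4)$, with vertices $(i,j)\in U_j$, joined by
\[
 b_{(i,j),(i',j')}=L\,\varepsilon_j\varepsilon_{j'}\,\xi_i\xi_{i'}\qquad(j<j').
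\]
This quiver is abundant, and its weights are at most $9L$.

Fix $j$. Each $w\notin U_j$ satisfies $b_{w,(i,j)}=\lambda_w\xi_i$ for a number
$\lambda_w$ with $L\le|\lambda_w|\le3L$. Let $W^\pm=\{w:\pm\lambda_w>0\}$. Each of
$W^+$ and $W^-$ meets every other copy in two vertices. Within either set, arrows
between different copies point forward in the order
$U_{j+1},\dots,U_r,U_1,\dots,U_{j-1}$. Thus the subquivers on $W^+$ and $W^-$ are
acyclic.

Let $Q^p$ be the result of $p$ steps in $U_j$. These steps do not change the
subquivers on $W^\pm$. By the homogeneity of \eqref{eq:mutation},
\begin{equation}\label{eq:blowup}
\begin{aligned}
 b_{wi}(Q^p)&=|\lambda_w|\,\xi^\pm_i&&(w\in W^\pm,\ i\in U_j),\\
 b_{ww'}(Q^p)&=b_{ww'}(Q_\varepsilon)+|\lambda_w\lambda_{w'}|\,\omega
   &&(w\in W^+,\ w'\in W^-),
\end{aligned}
\end{equation}
where $\xi^\pm$ and $\omega$ are taken from row $p$ of \eqref{eq:table}. In
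particular, $Q^4=Q_{\varepsilon'}$, where $\varepsilon'$ is $\varepsilon$ with the
$j$th sign changed. So the sequence $(1,2,3,4,1,2,3,4)$ in $U_j$ is a closed walk
without backtracking. It contains a simple cycle whose labels lie in $U_j$. Varying
$j$ gives $r$ edge-disjoint simple cycles.

It remains to prove mutation-abundance. Let $\mathcal K$ be the set of labeled
quivers $Q^p$, for $0\le p\le3$ and all $\varepsilon$ and $j$. For $p\ge1$, the
weights between $W^+$ and $W^-$ are at least $L^2-9L\ge L$, and their direction is
given by the sign of $\omega$. Hence every quiver in $\mathcal K$ is abundant.
Mutation of $Q^p$ at the vertices of $U_j$ currently named $1$ and $4$ stays in
$\mathcal K$. For $p=0$, this applies to every $j$. The remaining mutations are at
vertices $k$ of the following two kinds, and we check that $\{k\}$ is a gate. Let
$a\to k\to z$ be a path in $Q^p$.

\emph{Case 1:} $0\le p\le3$ and $k\in U_j$ is named $2$ or $3$. If at most one of
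$a,z$ lies outside $U_j$, then \eqref{eq:gate} follows from Lemma~\ref{lem:block}
and \eqref{eq:blowup}. Otherwise, one of them lies in $W^+$ and the other in $W^-$.
The strict inequality of that lemma then gives
\[
 b_{ak}b_{kz}-2b_{za}\ge|\lambda_a\lambda_z|-18L>0 .
\]

\emph{Case 2:} $1\le p\le3$ and $k\in W^\pm$. We may assume that $z\to a$. An
oriented triangle has at most one vertex in each of $W^+$ and $W^-$. So one of
$a,z$ lies in $U_j$, and $b_{za}\le39L$ by \eqref{eq:table} and \eqref{eq:blowup}.
Also $b_{ak},b_{kz}\ge L$. Hence $2b_{za}\le78L\le b_{ak}b_{kz}$.

In both cases, the sides of $\{k\}$ are acyclic. To see this, let first $p\ge1$.
The orientation of $Q^p$ arises from that of $P_p$ by replacing $u^\pm$ with the
acyclic set $W^\pm$. An oriented triangle has at most one vertex in each such set,
and an apex cannot lie in the same set as a vertex of its triangle. A vortex in
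$Q^p$ would therefore give one in $P_p$, contrary to Lemma~\ref{lem:block}. So
neither side contains an oriented triangle, and both are acyclic. For $p=0$, each
side of $\{k\}$ meets only one of $W^+$ and $W^-$, and the same argument applies.

The sides are abundant and acyclic, so they are mutation-abundant. Now consider a
taut sequence starting at $Q_\varepsilon$. Either it stays in $\mathcal K$, or it
leaves $\mathcal K$ for the first time at one of these gates. In the latter case it
ends at an abundant quiver by Theorem~\ref{thm:closure}(i). Thus $Q_\varepsilon$ is
mutation-abundant. Consequently, $\Mod(Q_\varepsilon)$ contains
$\pi_1(\MG(Q_\varepsilon))$, which is free of rank at least $r$.
\end{proof}

\end{document}
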